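\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}

\title{Large Multi-Battle Contests:\\ Exact All-Pay Equivalence and Optimal Prize Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine equilibrium outcomes in large Electoral College contests. Two contestants with linear costs seek a weighted majority of Tullock battlefields that differ in weight, bias, and discriminatory power. If battlefields are small enough and satisfy a regularity condition, which without bias bounds the exponents below two, every equilibrium has exactly the payoffs, expected expenditures, and participation probabilities of a single all-pay auction. Total effort is random, but each realized allocation is nearly proportional to weight times discriminatory power times closeness. We also solve the prize-design problem for many identical battlefields. At cost ratio $c$, no symmetric schedule elicits total effort above $(1+c)/[2c(2-c)]$. For exponent $r\le1$, a count-dependent schedule attains this bound once the battlefield count exceeds a constant times $r^{-2}c^{-r}$, and this order is sharp. At nearly equal costs, optimal count-dependent schedules must induce randomization.
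\end{abstract}

\section{Introduction}\label{S1}

A presidential campaign is waged in states that differ in electoral weight, partisan leaning, and responsiveness to spending. With a few noisy battlefields, first-order conditions can describe equilibrium. With many, a small proportional spending advantage all but guarantees a majority, and pure equilibrium disappears. Two questions follow. \emph{What do contestants earn and spend when a majority of many unequal battlefields decides the prize? Which way of aggregating battlefields elicits the most effort?}

Kuang and Lu (2026, hereafter KL) analyze mixed equilibria when battlefields are identical, the Tullock exponent is at most one, and prizes depend on victory counts. In their setting effort is spread evenly, so strategies are one-dimensional. They leave open the mixed equilibria of schedules that depend on which battlefields are won, and optimal design outside the range in which equilibrium is guaranteed to be pure. We address both problems for contests with many battlefields, the first in its leading case of weighted majority. The outcome formulas are exact at finite battlefield counts.

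Our first main result is that a large weighted-majority contest has the outcomes of one all-pay auction (Theorem~\ref{thm:main}). The battlefields determine a single handicap, which converts the cost ratio into an effective ratio $\hat c\le1$. In every equilibrium, the weaker contestant participates with probability $\hat c$ and earns zero, the stronger earns $1-\hat c$, and each spends $\hat c/2$ in expectation. Conditional on participation, total effort is nearly uniformly distributed, with small relative error at every scale. Each realized allocation is close to an explicit formula.

No scalar reduction is available here, and the ranking of effort vectors need not be transitive. A law of large numbers would show only that the weaker contestant's rent is small. It cannot exclude a cheap, lopsided campaign that profits from gaps in expensive ones. We exclude such campaigns through a stability principle for all-pay auctions with vector bids (Proposition~\ref{prop:stability}), proved by descending from the largest effort level to zero.

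Our second main result identifies the maximal total effort under symmetric schedules (Theorem~\ref{thm:design}). At cost ratio $c$, a large majority contest elicits only the fraction $c(2-c)$ of this maximum. An optimal schedule infers the effort ratio from the score and raises the leader's share approximately linearly in that ratio. When costs are close but unequal, no pure equilibrium of a count-dependent schedule reaches the maximum. Our schedule reaches it by inducing the \emph{stronger} contestant to mix.

\medskip
\noindent\textbf{Related literature.} Campaign allocation across unequal districts goes back to Brams and Davis (1974), Lake (1979), and Snyder (1989); see also Duffy and Matros (2015). That work concerns pure strategies. With fixed budgets and simple majority, Kuang, Lu, and Zhu (2026) obtain a pure equilibrium with shares proportional to discriminatory power, closeness, and pivotality, a product they call salience. They also show that pure equilibrium can fail under weighted majority. Our allocation formula is the counterpart of theirs when spending is endogenous and random. For identical battlefields, Klumpp and Polborn (2006) establish full rent dissipation in the mixed region at equal costs, and KL add uniqueness and unequal costs. Klumpp and Konrad (2018) find that budget choice before a long sequence of battles resembles an all-pay auction.

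Exact all-pay equivalence with scalar effort is due to Baye, Kovenock, and de Vries (1994), Alcalde and Dahm (2010), and Ewerhart (2017). From this literature and KL we take the device of absorbing cost differences into participation. What is new is the proof that one rent vanishes when effort is a vector. Its iteration across scales is modeled on $\varepsilon$-regularity arguments in analysis.

Fan, Kuang, and Lu (2026, hereafter FKL) show that a tie-margin rule is optimal when $r\le1/\lceil J/2\rceil$, where $J$ is the battlefield count. For fixed $r$, this covers only boundedly many battlefields. Thomas (n.d.) considers revenue under general symmetric success functions. Our upper bound combines the cost-balance and imitation arguments used by KL. The main work is to attain it exactly with finitely many noisy comparisons.

\medskip
\noindent\textbf{Roadmap.} Section~\ref{S2} sets up the model, and Section~\ref{S3} states the stability principle. Section~\ref{S4} applies it to weighted majority. Section~\ref{S5} treats prize design, and Section~\ref{S6} examines the limits of the results.

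\section{Model and Common Outcomes}\label{S2}

\subsection{Battlefields, Prizes, and Effort}

Risk-neutral contestants $A$ and $B$ simultaneously choose $x,y\in\mathbb R_{\ge0}^J$. Write $|x|=\sum_jx_j$. Effort costs are $c_A|x|$ and $c_B|y|$, with $c_A,c_B>0$. Given efforts, battlefields are resolved independently, and $A$ wins battlefield $j$ with probability
\[
\frac{p_jx_j^{r_j}}{p_jx_j^{r_j}+(1-p_j)y_j^{r_j}},
\]
or with probability $p_j$ if $x_j=y_j=0$. Here $r_j>0$ is discriminatory power and $p_j\in(0,1)$ is the battlefield's leaning. Unit costs that vary across battlefields can be absorbed into the leanings. The contest is \emph{unbiased} if every $p_j=1/2$.

A \emph{schedule} is a function $q$ from subsets of $\{1,\dots,J\}$ to $[0,1]$ that is nondecreasing under inclusion. If $A$ wins the set $S$, she receives $q(S)$ and $B$ receives $1-q(S)$. The schedule is \emph{symmetric} if $q(S)+q(S^c)=1$, and \emph{count-dependent} if $q(S)=q_{|S|}$.

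Let $U_i(x,y)$ be $i$'s expected prize when she chooses $x$ and her rival $-i$ chooses $y$. For every vector $a$ with positive coordinates,
\begin{equation}\label{eq:boundary}
U_i(x,y)\le\lim_{t\downarrow0}U_i(x+ta,y),
\end{equation}
because the limit only turns battlefields with $x_j=y_j=0$ into sure wins. A mixed strategy $F_i$ is the law of a random vector $X_i$ with finite mean. We write $\pi_i$ for the equilibrium payoff and $\rho_i=\Pr(X_i\ne0)$ for the participation probability.

\subsection{Existence and Cost Balance}

\begin{lemma}[Common outcomes]\label{lem:basic}
An equilibrium exists. Every equilibrium satisfies $c_A\E|X_A|=c_B\E|X_B|\equiv\chi$, so $\pi_A+\pi_B=1-2\chi$. The numbers $\chi,\pi_A,\pi_B$ are the same in all equilibria.
\end{lemma}

KL (Proposition~OA.1) prove this for identical battlefields and count-dependent prizes. Appendix~\ref{app:A} records their argument in the present setting.

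\section{A Stability Principle for the All-Pay Auction}\label{S3}

This section uses only that $U_A,U_B$ are measurable, nonnegative, and satisfy $U_A(x,y)+U_B(y,x)=1$. Fix a reference allocation $a$ with $|a|=1$. A \emph{distortion} is a measurable function $\Delta_i:\mathbb R_{\ge0}^J\to[0,1]$ with $\Delta_i(za)=0$ for all $z\ge0$.

\begin{definition}[Decisiveness]
Let $K\ge1$ and $\delta>0$. The contest is \emph{$(K,\delta)$-decisive} with distortions $\Delta_A,\Delta_B$ if, for each $i$, each $x$, and each $y\ne0$,
\begin{equation}\label{eq:decisive}
\frac{|x|}{|y|}\le1+\tfrac12\Delta_i(x)-K\Delta_{-i}(y)-\delta
\quad\Longrightarrow\quad
U_i(x,y)\le\delta\Bigl(\frac{|x|}{|y|}\Bigr)^2 .
\end{equation}
\end{definition}

Thus a nearly undistorted vector almost always defeats a noticeably smaller one, and even a somewhat larger one that is distorted. Nothing is assumed about the result when both vectors are heavily distorted.

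\begin{proposition}[Stability]\label{prop:stability}
For each $K\ge1$ there is $\eta_0>0$ such that, for $0<\eta\le\eta_0$, every equilibrium of a $(K,\eta^4)$-decisive contest has the following properties.
\begin{enumerate}[(i)]
\item $\pi_A\pi_B=0$, and $\pi_i=1-\rho_{-i}$ for each $i$.
\item With $Z=\max_i\rho_i/c_{-i}$, we have $\bigl|\Pr(0<|X_i|\le z)-c_{-i}z\bigr|\le\eta c_{-i}z$ for $0<z<Z$.
\item Every best response $x$ of contestant $i$ has $\Delta_i(x)\le\eta$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:B} gives the proof. Call it an \emph{upset at $z$} when a total effort of at most $z$ beats one above $z$. An accounting identity shows that rents for both sides, and distortions below $z$, must be financed by upsets at $z$. If efforts above $z$ are nearly undistorted, upsets occur only in a narrow window and are too rare to finance much. Most efforts just below $z$ are then nearly undistorted. Against such rivals no distorted vector of that size is optimal, so the argument can be repeated at half the scale.

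\section{Weighted Majority with Heterogeneous Battlefields}\label{S4}

Give the battlefields weights $w_j>0$ that sum to one. Under \emph{weighted majority}, the contestant who wins more than half the weight takes the prize, and a tie splits it. Changing the unit of $B$'s effort rescales $c_B$ and moves all leanings continuously in the same direction. We choose the unit so that $\sum_jw_jp_j=1/2$. Define
\[
R=\sum_jw_jr_jp_j(1-p_j),\qquad a_j=\frac{w_jr_jp_j(1-p_j)}{R}.
\]
For $\gamma\in(0,1/2]$, the contest is \emph{$\gamma$-regular} if, for every $j$,
\[
\gamma\le p_j\le1-\gamma,\qquad r_j\max\{p_j,1-p_j\}\le1-\gamma .
\]
The second condition follows from the first when $r_j\le1$. In an unbiased contest it reads $r_j\le2-2\gamma$. Battlefields are \emph{$\kappa$-small} if
\begin{equation}\label{eq:small}
w_j\le\kappa r_jR\qquad\text{for every }j .
\end{equation}
With a common exponent $r$ and no bias, this says $\max_jw_j\le\kappa r^2/4$. Ratios between weights are unrestricted.

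\begin{theorem}[Exact all-pay equivalence]\label{thm:main}
For every $\gamma\in(0,1/2]$ and $\varepsilon\in(0,1)$ there is $\kappa>0$ with the following property. Each $\gamma$-regular weighted-majority contest with $\kappa$-small battlefields has a handicap $\lambda\in[1-\varepsilon,1+\varepsilon]$, independent of costs and equal to one if the contest is unbiased. Whenever $\hat c\equiv\lambda c_A/c_B\le1$, every equilibrium satisfies:
\begin{enumerate}[(i)]
\item \textbf{\upshape Outcomes.} $A$ always participates, and $B$ participates with probability $\hat c$. Payoffs are $(1-\hat c,0)$, expected prizes are $(1-\hat c/2,\hat c/2)$, and each expected effort cost is $\hat c/2$.
\item \textbf{\upshape Total effort.} $\bigl|\Pr(c_B|X_i|\le z\mid X_i\ne0)-z\bigr|\le\varepsilon z$ for each $i$ and all $z\in(0,1)$.
\item \textbf{\upshape Allocation.} Almost surely on participation, $\sum_j\bigl|X_{ij}/|X_i|-a_j\bigr|\le\varepsilon$.
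\end{enumerate}
If $\hat c>1$, the same holds with the roles exchanged and $1/\hat c$ in place of $\hat c$.
\end{theorem}

Part (i) has no error term, and $\kappa$ does not depend on costs. By part (ii), both contestants use infinitely many total efforts, including arbitrarily small positive ones. The link to Section~\ref{S3} is the next lemma, proved in Appendix~\ref{app:C}.

\begin{lemma}[Large majorities are decisive]\label{lem:decisive}
For each $\gamma$ there are $K$ and $C$ such that, for every $\delta\in(0,1)$, some $\kappa>0$ makes every $\gamma$-regular weighted-majority contest satisfying \eqref{eq:small} $(K,\delta)$-decisive, with reference allocation $a$. Moreover, $\sum_j\bigl|x_j/|x|-a_j\bigr|\le C\sqrt{\Delta_i(x)}$ for $x\neq0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta$ small, depending on $\gamma$ and $\varepsilon$, and apply Lemma~\ref{lem:decisive} with $\delta=\eta^4$. Proposition~\ref{prop:stability} then covers every equilibrium at all costs, and part (iii) follows.

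\emph{The handicap.} Fix one cost pair and one equilibrium. Letting $z\uparrow Z$ in Proposition~\ref{prop:stability}(ii) gives $(1-\eta)Z\le\rho_i/c_{-i}\le Z$. Put $k_i=c_i/\rho_{-i}$ and $\lambda=k_B/k_A$, so that $1-\eta\le\lambda\le1/(1-\eta)$. Let $H_i$ be the law of $X_i$ given participation.

A vector with positive coordinates beats an inactive rival for sure. So does $H_i$-almost every vector, by \eqref{eq:decisive} and Proposition~\ref{prop:stability}(iii). Since $\pi_i=1-\rho_{-i}$, optimality gives
\begin{equation}\label{eq:zero}
U_i(x,H_{-i})\le k_i|x|,\qquad\text{with equality $H_i$-almost surely.}
\end{equation}
The inequality extends from positive vectors to all $x$ by \eqref{eq:boundary}.

\emph{Arbitrary costs.} Given costs $c_A',c_B'$, choose $\rho_A',\rho_B'$ with maximum one and $\rho_B'/\rho_A'=\lambda c_A'/c_B'$. Then $m=\rho'_{-i}k_i/c_i'$ is the same for both $i$. Let $i$ participate with probability $\rho_i'$ and, when she does, play $m$ times a draw from $H_i$. Prizes depend only on effort ratios, so \eqref{eq:zero} bounds her payoff from any vector by $1-\rho'_{-i}$, and almost all her nonzero vectors attain the bound. If $\rho_i'<1$, the bound is zero and inactivity attains it too. This profile is therefore an equilibrium.

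By Lemma~\ref{lem:basic}, all equilibria at these costs have payoffs $1-\rho'_{-i}$. By Proposition~\ref{prop:stability}(i), they all have participation probabilities $\rho_i'$. The identity $\pi_A+\pi_B=1-2\chi$ completes part (i). An unbiased contest is symmetric at equal costs, so its unique payoffs are equal, which forces $\lambda=1$. Finally, when $\hat c\le1$ we have $\rho_A/c_B=1/c_B$ and $\rho_B/c_A=\lambda/c_B$, so Proposition~\ref{prop:stability}(ii) yields part (ii).
\end{proof}

\section{Effort-Maximizing Prize Schedules}\label{S5}

Let the contest be unbiased, with $c_A=c\in(0,1]$ and $c_B=1$. An organizer chooses a symmetric schedule to maximize $\E|X_A|+\E|X_B|=\chi(1+1/c)$. By Lemma~\ref{lem:basic}, equilibrium selection does not affect this objective.

\begin{theorem}[Optimal prize design]\label{thm:design}
Let $E^*(c)=(1+c)/[2c(2-c)]$.
\begin{enumerate}[(i)]
\item For any exponents and any symmetric schedule, expected total effort is at most $E^*(c)$.
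\item Let all exponents equal $r\in(0,1]$. There is an absolute constant $K_*$ such that, if $Jr^2c^r\ge K_*$, a symmetric count-dependent schedule attains $E^*(c)$. No such schedule attains it if $Jr^2c^r\le1/4$.
\item Fix $J$ and $r\in(0,1]$. For all $c<1$ sufficiently close to one, no symmetric count-dependent schedule that attains $E^*(c)$ has a pure equilibrium.
\end{enumerate}
\end{theorem}

Under the majority rules of Theorem~\ref{thm:main}, total effort is $(1+c)/2=c(2-c)E^*(c)$. The ratio of optimal to majority effort is thus unbounded as $c\to0$. Parts (i) and (ii) also show that, with many identical battlefields, the organizer gains nothing from conditioning on which ones are won.

\paragraph{Proof of part (i).} Contestant $B$ can secure $\pi_B\ge0$. By drawing independently from $B$'s strategy, $A$ obtains expected prize $1/2$ at cost $c\chi$. Hence $1-2\chi=\pi_A+\pi_B\ge1/2-c\chi$, that is, $\chi\le\chi^*\equiv1/[2(2-c)]$. \qed

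\paragraph{The optimal schedule.} Attaining the bound requires that $B$ earn zero and that $A$ be indifferent to imitating her. A contestant with $n$ victories has estimated effort ratio $(n/(J-n))^{1/r}$. Our schedule is a smoothed and slightly corrected version of
\[
q_n=\min\Bigl\{1,\ \tfrac12+c\chi^*\Bigl[\Bigl(\frac{n}{J-n}\Bigr)^{1/r}-1\Bigr]\Bigr\},\qquad q_{J-n}=1-q_n\qquad(n\ge J/2).
\]
In the equilibrium we construct, $B$ exerts total effort $\chi^*$. If $c\le2/3$, $A$ exerts $\chi^*/c$. If $2/3<c<1$, she mixes between $\chi^*$ and $3\chi^*/2$ with mean $\chi^*/c$. Mixing helps because a fixed number of noisy battles cannot make her optimal at both $\chi^*$ and a very close effort $\chi^*/c$. Appendix~\ref{app:D} proves parts (ii) and (iii).

\section{Discussion and Conclusion}\label{S6}

\subsection{Sharpness of the Hypotheses}

\paragraph{Battlefield size.} For identical unbiased battlefields, \eqref{eq:small} reads $Jr^2\ge4/\kappa$. This order cannot be improved. By KL (Theorem~3), the equal-cost equilibrium is pure for $r\le1$ below a threshold asymptotic to $\sqrt{2\pi/J}$.

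\paragraph{Discriminatory power.} Theorem~\ref{thm:main}(iii) fails for every $r>2$. Take identical unbiased battlefields and $c_A=c_B=1$, and let $\pi$ be the common payoff. Put $P(u)=u^r/(1+u^r)$. Since $P'(1)>1/2$, there are $u>1$ and $f<1$ with $fP(u)>1/2$ and $\theta\equiv fu<1$. Suppose equilibrium allocations were within a sufficiently small $\varepsilon$ of uniform for arbitrarily large $J$. Effort $uz/J$ on $\lfloor fJ\rfloor$ battlefields would then beat every equilibrium vector of total at most $z$ with probability $1-o(1)$, by Chebyshev's inequality. Thus $\Pr(|X_i|\le z)\le\pi+\theta z+o(1)$, and integration gives $1-2\pi=2\E|X_i|\ge(1-\pi)^2/\theta-o(1)$. This is impossible, because $(1-\pi)^2/\theta-(1-2\pi)\ge1-\theta$.

\subsection{Concluding Remarks}

In a large regular majority contest, heterogeneity governs where effort goes, but it affects payoffs, expenditure, and participation through one number only. An organizer who can divide the prize can elicit much more effort, and finitely many victory counts suffice to reach the best symmetric outcome.

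Several questions remain. We have not optimized $\kappa$, and we do not claim that the actual United States weights satisfy \eqref{eq:small}. Theorem~\ref{thm:main} determines outcomes exactly but strategies only approximately, and it does not establish uniqueness. We do not know whether its part (i) survives for $r\ge2$ or in the all-pay majority auctions of Szentes and Rosenthal (2003). Optimal design also remains open for counts between FKL's range and that of Theorem~\ref{thm:design}(ii).

\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs for Section~\ref{S2}}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Equilibria are the saddle points of $V(x,y)=U_A(x,y)-c_A|x|+c_B|y|$, and so are interchangeable. Add $t>0$ to every effort inside $U_A$. The resulting game is continuous, and totals above $1/c_i$ are dominated. It therefore has an equilibrium supported on $\{|x|\le1/c_A\}\times\{|y|\le1/c_B\}$. Along a sequence $t\downarrow0$, these strategies converge weakly to some $F_A,F_B$, and the values converge to some $v$. At a fixed vector with positive coordinates, payoffs converge uniformly in the rival's vector to a continuous limit. Hence $V(x,F_B)\le v\le V(F_A,y)$ for positive $x,y$, and for all $x,y$ by \eqref{eq:boundary}. So $(F_A,F_B)$ is a saddle point.

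In any equilibrium, $s\mapsto\E U_A(e^sX_A,X_B)=\E U_A(X_A,e^{-s}X_B)$ is differentiable, since the integrand's derivative is bounded by $\sum_jr_j$. Neither contestant gains by rescaling her strategy, so the derivative at zero equals both $c_A\E|X_A|$ and $c_B\E|X_B|$. Applying this to strategies taken from two different equilibria shows that $\chi$ is common to them. Finally, $\pi_A=v-\chi$ and $\pi_B=1-v-\chi$.
\end{proof}

\section{Proofs for Section~\ref{S3}}\label{app:B}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Put $\delta=\eta^4$. Constants $C$ depend only on $K$, and $\eta$ is small in terms of $K$. Define the measures $\mu_i=F_i/c_{-i}$ and the numbers $v_i=\pi_{-i}/c_{-i}\ge0$. Equilibrium requires
\begin{equation}\label{eq:br}
\int U_i(x,y)\,d\mu_{-i}(y)\le v_{-i}+|x|,
\end{equation}
with equality at $i$'s best responses, and hence $\mu_i$-almost everywhere. Let $Z=\max_i(1-\pi_i)/c_i>0$. Once (i) is proved, this agrees with the $Z$ in (ii). Every best response has total at most $Z$.

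Let $G_i(z)=\mu_i(|x|\le z)$, and define the \emph{slack}
\[
s_i(z)=v_i+z-G_i(z)\quad(0\le z<Z),\qquad s_i(z)=0\quad(z\ge Z).
\]
At $z=Z$, the two numbers $v_i+Z-G_i(Z)$ are nonnegative and one of them is zero. In particular,
\begin{equation}\label{eq:window}
0\le\mu_i(z<|x|\le z')\le z'-z+s_i(z)-s_i(z')\qquad(0\le z\le z').
\end{equation}
Define expenditure, error, and upsets by
\begin{align*}
T(z)&=\sum_i\int_{|x|\le z}|x|\,d\mu_i,\\
\cE(z)&=v_Av_B+\sum_i\int_0^z|s_i|+\sum_i\int_{|x|\le z}|x|\Delta_i(x)\,d\mu_i,\\
I(z)&=\sum_i\iint_{|x|\le z<|y|}U_i(x,y)\,d\mu_i(x)\,d\mu_{-i}(y).
\end{align*}
The first two are finite, nondecreasing, and constant on $[Z,\infty)$. Integrating \eqref{eq:window} over its lower endpoint gives
\begin{equation}\label{eq:T}
T(z)\le z^2+\cE(z)+z\bigl(|s_A(z)|+|s_B(z)|\bigr).
\end{equation}

\paragraph{Step 1: An accounting identity.} For $z\le Z$, integrate the equality in \eqref{eq:br} over $\{|x|\le z\}$ and sum over $i$. Pairs with both totals at most $z$ contribute $G_A(z)G_B(z)$, because their prizes sum to one. Thus
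\[
G_A(z)G_B(z)+I(z)=\sum_i\Bigl[(v_{-i}+z)G_i(z)-\int_0^zG_i\Bigr].
\]
Substituting the definition of slack yields, for $z<Z$,
\begin{equation}\label{eq:identity}
v_Av_B+\int_0^z(s_A+s_B)=I(z)+s_A(z)s_B(z).
\end{equation}
At $z=Z$ the same calculation shows that the left side is zero. Hence \eqref{eq:identity} holds for all $z\ge0$.

\paragraph{Step 2: Undistorted deviations.} For a vector $x$ of contestant $i$, put $\sigma(x)=|x|/(1+\Delta_i(x)/2-\delta)$. Then
\[
\tfrac23|x|\le\sigma(x)\le(1+2\delta)|x|,\qquad |x|-\sigma(x)\ge|x|\bigl(\Delta_i(x)/3-2\delta\bigr).
\]
By \eqref{eq:decisive}, a rival who plays $za$, with $z>0$, receives at least $1-\delta(|x|/z)^2$ against any $x$ with $\sigma(x)\le z$. Her inequality \eqref{eq:br} therefore gives
\[
s_i(z)+n_i(z)\ge\mu_i(\sigma\le z<|x|),\quad\text{where}\quad
n_i(z)=\mu_i(|x|\le z<\sigma)+\delta\int_{\sigma\le z}\frac{|x|^2}{z^2}\,d\mu_i .
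\]
For $z\ge Z$ the right side is zero, so the inequality still holds. Integrating over $z\in(0,L)$, we obtain $\int_0^Ln_i\le4\delta T(2L)$ and
\[
\int_{|x|\le L}|x|\Delta_i\,d\mu_i\le3\int_0^L(s_i+n_i)+6\delta T(L).
\]
Also $|s_i|\le(s_i+n_i)+n_i$. Together with \eqref{eq:identity}, these bounds give
\begin{equation}\label{eq:energy}
\cE(L)\le4\bigl[I(L)+s_A(L)s_B(L)\bigr]+C\delta T(2L)\qquad(L>0).
\end{equation}

\paragraph{Step 3: The induction hypothesis.} Let $\mathrm H(L)$ be the statement that
\begin{enumerate}[(a)]
\item $\cE(z)\le\eta^3z^2$ for all $z\ge L$, and
\item every best response of either contestant with total above $L$ has distortion at most $\eta$.
\end{enumerate}
By \eqref{eq:energy} and \eqref{eq:T}, $\cE(Z)\le C\delta(Z^2+\cE(Z))$. Hence $\cE(Z)\le\eta^3Z^2$. Since (b) is vacuous at $L=Z$, $\mathrm H(Z)$ holds. We now assume $\mathrm H(2L)$ and prove $\mathrm H(L)$.

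Monotonicity gives $\cE(z)\le16\eta^3z^2$ for $z\ge L/2$. By \eqref{eq:window}, $s_i(z)-z$ is nonincreasing. If $|s_i(z)|\ge m$ with $m\le z$, then $|s_i|$ has integral at least $m^2/2$ on $[z-m,z]$ or on $[z,z+m]$. Thus $\min\{|s_i(z)|,z\}^2\le2\cE(2z)$. For $z\ge L/2$ it follows that
\begin{equation}\label{eq:apriori}
|s_i(z)|\le C\eta^{3/2}z,\qquad T(z)\le Cz^2,\qquad\int_{|y|>z}|y|^{-2}\,d\mu_i\le C/z.
\end{equation}
The second bound uses \eqref{eq:T}. The integral in the third is at most $\sum_{n\ge0}T(2^{n+1}z)/(2^nz)^3$.

\paragraph{Step 4: Distorted vectors are not optimal.} Suppose that $x$ is a best response of $i$ with $L<|x|\le2L$ and $\Delta_i(x)>\eta$. Put $z=(1-\eta/8)|x|$, and divide the rival's vectors $y$ into three groups.

Those with $|y|\le z$ have mass at most $v_{-i}+z+C\eta^{3/2}L$. Those with $z<|y|\le4L$ and $\Delta_{-i}(y)>\eta/(8K)$ have mass at most $8K\cE(4L)/(\eta z)\le C\eta^2L$. Almost every remaining $y$ satisfies the premise of \eqref{eq:decisive}. If $|y|\le4L$, this is because $|x|/|y|\le1+\eta/4$. If $|y|>4L$, it is because $|x|/|y|\le1/2$ and $\Delta_{-i}(y)\le\eta$. By \eqref{eq:apriori}, the third group contributes at most $C\delta L$ to the integral in \eqref{eq:br}. Equality in \eqref{eq:br} now gives $|x|\le z+C\eta^{3/2}L$, which is false for small $\eta$. This proves (b).

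\paragraph{Step 5: Upsets are rare.} Average \eqref{eq:energy} over scales $u\in[2L,4L]$. By \eqref{eq:apriori}, its last term is at most $C\delta L^2$. The average of $|s_A(u)s_B(u)|$ is at most $C\eta^{3/2}\cE(4L)\le C\eta^4L^2$.

In $I(u)$, almost every $y$ has $\Delta_{-i}(y)\le\eta$, so $\theta(y)\equiv K\Delta_{-i}(y)+\delta\le2K\eta$. By \eqref{eq:decisive} and \eqref{eq:apriori}, pairs with $|x|\le(1-\theta(y))|y|$ contribute at most $\delta\cdot uT(u)\cdot C/u\le C\delta L^2$. The other pairs satisfy
\[
(1-\theta(y))|y|<|x|\le u<|y|\le8L .
\]
For a given $y$, such $u$ lie in an interval of length $\theta(y)|y|$. Such $x$ have mass at most $C\eta L$, by \eqref{eq:window} and \eqref{eq:apriori}. These pairs therefore contribute to the average of $I(u)$ at most
\[
C\eta\sum_i\int_{|y|\le8L}\theta(y)|y|\,d\mu_{-i}\le C\eta\bigl[K\cE(8L)+\delta T(8L)\bigr]\le C\eta^4L^2 .
\]
Altogether, $\cE(2L)\le C\eta^4L^2\le\eta^3L^2$. By monotonicity, (a) holds on $[L,2L]$, which proves $\mathrm H(L)$.

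\paragraph{Step 6: Conclusion.} By induction, $\mathrm H(L)$ holds for all $L>0$, which gives (iii). Since $v_Av_B\le\cE(L)\le\eta^3L^2$ for every $L$, we have $\pi_A\pi_B=0$. By \eqref{eq:apriori}, $|s_i(z)|\le\eta z$ for every $z>0$. Letting $z\downarrow0$ gives $G_i(0)=v_i$, that is, $1-\rho_i=\pi_{-i}$. This proves (i), and the same bound on $s_i$ is then (ii).
\end{proof}

\section{Proofs for Section~\ref{S4}}\label{app:C}

\begin{proof}[Proof of Lemma~\ref{lem:decisive}]
Constants depend only on $\gamma$. The hypotheses treat the contestants alike, so we prove \eqref{eq:decisive} for $i=A$.

\paragraph{Step 1: One battlefield.} Drop the index $j$ and write $\bar p=1-p$. Regularity implies $r<2$. Define
\[
g_A(u)=\frac{u^r-1}{r(pu^r+\bar p)},\qquad g_B(u)=\frac{u^r-1}{r(\bar pu^r+p)},\qquad d_i(u)=u-1-g_i(u).
\]
Then $A$ wins with probability $p+rp\bar p\,g_A(x/y)$, where $g_A(\infty)=1/(rp)$ and $g_A(0/0)=0$. With $\nu(t)=\min\{|t|,t^2\}$, we claim that
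\begin{equation}\label{eq:gap}
\nu(u-1)\le Cd_i(u),\qquad rg_i(u)^2\le Cd_i(u)\qquad(u\ge0).
\end{equation}
It suffices to treat $i=A$. We have $g_A'(u)=u^{r-1}/(pu^r+\bar p)^2$. As a function of $s=\log u$, $\log g_A'$ is concave, has second derivative at least $-2$, and vanishes at $s=0$ with slope $r(1-2p)-1\le-\gamma$.

For $u\ge1$, this gives $d_A'(u)\ge1-u^{-\gamma}$. For $e^{-\gamma/2}\le u\le1$, it gives $\log g_A'\ge\gamma|s|/2$, and hence $d_A(u)\ge\gamma(1-u)^2/4$. The set $\{g_A'\ge1\}$ is an interval with right endpoint one, so the minimum of $d_A$ on $[0,e^{-\gamma/2}]$ is at an endpoint. Moreover, $d_A(0)=1/(r\bar p)-1\ge\gamma$. These facts prove the first bound in \eqref{eq:gap}. For the second, $r<2$ and $r|g_A|\le1/\gamma$ give $rg_A^2\le C\nu(g_A)\le C[\nu(u-1)+d_A]$.

For $\alpha,\beta\ge0$ not both zero, direct calculation gives
\[
g_A(\alpha/\beta)-g_A(\alpha)+g_B(\beta)=r\,g_A(\alpha)g_B(\beta)\,\frac{p^2\alpha^r-\bar p^2\beta^r}{p\alpha^r+\bar p\beta^r}.
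\]
The left side is thus at most $r|g_A(\alpha)g_B(\beta)|$, a bound that also holds at $\alpha=\beta=0$. By \eqref{eq:gap}, this is at most $d_A(\alpha)/2+Cd_B(\beta)$. So, for some $K_0>0$,
\begin{equation}\label{eq:cross}
g_A(\alpha/\beta)\le\tfrac12\bigl[\alpha-1+g_A(\alpha)\bigr]-(\beta-1)+K_0d_B(\beta).
\end{equation}

\paragraph{Step 2: The expected margin.} For $x\ne0$, put $\alpha_j=x_j/(a_j|x|)$, so that $\sum_ja_j\alpha_j=1$. Define
\[
D_i(x)=\sum_ja_jd_{ij}(\alpha_j)=-\sum_ja_jg_{ij}(\alpha_j),\qquad\Delta_i(x)=\gamma\min\{1,D_i(x)\},
\]
and set $\Delta_i(0)=0$. The sum $\sum_ja_j|\alpha_j-1|$ is at most two. By \eqref{eq:gap} and $|t|\le\nu(t)+\sqrt{\nu(t)}$, it is also at most $C(D_i+\sqrt{D_i})$. This proves the lemma's last assertion.

Let $x,y\ne0$ and $t=|x|/|y|$. The expected weight won by $A$ is $1/2+RM$, where $M=\sum_ja_jg_{Aj}(x_j/y_j)$. Apply \eqref{eq:cross} at $\alpha=t\alpha_j$ and $\beta=y_j/(a_j|y|)$, and average with weights $a_j$. Since $0\le ug_{Aj}'(u)\le1/\gamma$, we get
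\[
M\le\tfrac12\bigl[t-1+(t-1)^+/\gamma-D_A(x)\bigr]+K_0D_B(y).
\]
Set $K=2(K_0+1)/\gamma$ and $t_1=1+\Delta_A(x)/2-K\Delta_B(y)-\delta/2$. If $t_1>0$, then $D_B(y)<1$, so $K\Delta_B(y)\ge2K_0D_B(y)$. Considering $t\le1$ and $t\ge1$ separately, we conclude that
\begin{equation}\label{eq:margin}
0<t\le t_1\quad\Longrightarrow\quad M\le-\delta/4 .
\end{equation}

\paragraph{Step 3: The winning probability.} Suppose first that $x$ has positive coordinates. Vary $t$ by rescaling $x$, which leaves $t_1$ unchanged. Let $\xi_j$ indicate that $A$ wins battlefield $j$, and let $P(t)>0$ be the probability of the event $\mathcal W=\{\sum_jw_j\xi_j\ge1/2\}$. Differentiating the product measure, as in the Margulis--Russo formula, gives
\[
\frac{d\log P}{d\log t}=\sum_jr_j\bigl(\E[\xi_j\mid\mathcal W]-\E\xi_j\bigr)\ge\frac1{\kappa R}\sum_jw_j\bigl(\E[\xi_j\mid\mathcal W]-\E\xi_j\bigr)\ge-\frac M\kappa .
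\]
The first inequality uses \eqref{eq:small} and the fact that each bracket is nonnegative, since $\mathcal W$ is an increasing event. By \eqref{eq:margin}, $U_A(x,y)\le(t/t_1)^n$ for $t<t_1$, where $n=\delta/(4\kappa)$. This bound extends to all $x$ by \eqref{eq:boundary}, because $\Delta_A(x+za)\to\Delta_A(x)$ as $z\downarrow0$.

The premise of \eqref{eq:decisive} says that $t\le t_1-\delta/2$, and then $\delta/2\le t_1\le3/2$. For small enough $\kappa$,
\[
U_A(x,y)\le t^2(2/\delta)^2(1-\delta/3)^{n-2}\le\delta t^2 .\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{S5}}\label{app:D}

We use the following result (FKL, Proposition~1; KL, Proposition~1). With identical unbiased battlefields, $r\le1$, and a nonconstant symmetric count-dependent schedule, the equilibria are exactly those of the game in which contestants must spread effort evenly. In that game, the expected prize at own-to-rival effort ratio $t$ is
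\[
\varphi(t)=\E q_W,\qquad W\sim\operatorname{Binomial}\bigl(J,t^r/(1+t^r)\bigr),
\]
and $\psi(s)=\varphi(e^s)-1/2$ is odd. A constant schedule elicits no effort and can be ignored.

Write $\chi=\chi^*\in(1/4,1/2]$, and put
\[
k=c\chi=2\chi-\tfrac12,\qquad u=\max\{1/c,3/2\},\qquad h=\log u,\qquad\alpha=\frac{1/c-1}{u-1}\in[0,1].
\]
Then $1/4\le ku\le3/4$ and $k(u-1)\le1/4$. Let $\omega(s)=e^{-||s|-h|}$. For $s\ge0$, define
\[
\Omega_1(s)=\omega(s)\min\{1,(s-h)^2\},\qquad\Omega(s)=\omega(s)\min\{1,s^2,(s-h)^2\},
\]
and $\psi_0(s)=\min\{1/2,k(e^s-1)\}$.

\subsection{A Sufficient Condition}

\begin{lemma}\label{lem:verify}
A schedule attains $E^*(c)$ if $\psi(h)=k(u-1)$ and
\begin{equation}\label{eq:corridor}
\begin{aligned}
\psi_0(s)-\Omega_1(s)/500\le\psi(s)&\le k(e^s-1)&&(s\ge0),\\
\psi(s)&\ge k(1-e^{-s})&&(0\le s\le1/10).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We first extend the second line to all $s\ge0$. On $[1/10,\log(2/c)]$,
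\[
\psi_0(s)-k(1-e^{-s})=ke^s(1-e^{-s})^2\ge\omega(s)/500 .
\]
Beyond $\log(2/c)>h$, this difference equals $1/2-k+ke^{-s}$, whose ratio to $\omega(s)$ is nondecreasing. The lower bound in the first line of \eqref{eq:corridor} now gives the extension. By oddness, $\varphi(t)\le\ell(t)\equiv1/2+k(t-1)$ for all $t\ge0$, with equality at $1$ and $u$.

Let $B$ exert total effort $\chi$. Let $A$ exert $\chi$ with probability $1-\alpha$ and $u\chi$ with probability $\alpha$, so that her mean effort is $\chi/c$. Her payoff from effort $t\chi$ is $\varphi(t)-kt$, which both of her efforts maximize. The payoff of $B$ from effort $z\chi$ is
\[
\Pi(z)=(1-\alpha)\varphi(z)+\alpha\varphi(z/u)-\chi z,
\]
and $\Pi(1)=0$. It remains to show that $\Pi\le0$. For $0<t\le1$, \eqref{eq:corridor} and oddness give
\begin{equation}\label{eq:low}
\varphi(t)\le(2\chi-k/t)^++\min\{ut,\log^2(ut)\}/500 .
\end{equation}

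Let $\hat\ell(t)=2\chi-2ku+ku^2t$. On $[c/2,1]$, we have $2\chi-k/t\ge0$ and
\[
\hat\ell(t)-(2\chi-k/t)=ku\bigl(ut+1/(ut)-2\bigr)\ge\tfrac14\log^2(ut).
\]
On $[1,\infty)$, we have $\hat\ell\ge\ell$. Hence $\varphi\le\hat\ell$ on $[c/2,\infty)$. Since $(1-\alpha)\ell(z)+\alpha\hat\ell(z/u)=\chi z$ identically, $\Pi(z)\le0$ for $z\ge cu/2$.

For $z<cu/2$, \eqref{eq:low} gives $\varphi(z/u)\le z/500$, which suffices if $\alpha=1$. Otherwise $u=3/2$, $1-\alpha=3-2/c\le c$, and $z<3c/4$. Then
\[
c(2\chi-k/z)=\chi\bigl[z-(c-z)^2/z\bigr]\le\tfrac89\chi z,
\]
so \eqref{eq:low} gives $\Pi(z)\le z(-\chi/9+1/200)\le0$. Continuity covers $z=0$. The profile is therefore an equilibrium, with total effort $\chi(1+1/c)=E^*(c)$.
\end{proof}

\subsection{Construction of the Schedule}

\begin{proof}[Proof of Theorem~\ref{thm:design}(ii)]
Put $N=Jr^2u^{-r}\ge\frac23Jr^2c^r$. All constants below are independent of $J$, $r$, and $c$. Note that $ke^s\ge\omega(s)/4$ for $s\ge0$, and that $ke^s\le C\omega(s)$ on $[0,h+2]$.

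\paragraph{Step 1: A smooth target.} Let $\epsilon>0$ be small. Let $\theta$ be smooth and nondecreasing, equal to zero on $[0,\epsilon/2]$ and to one on $[\epsilon,\infty)$. Let $\Theta$ be the convolution of $y\mapsto\min\{y,1/2\}$ with a smooth even density supported on $[-\epsilon,\epsilon]$. By concavity, $\Theta(y)\le y$. Define an odd smooth function $f$ by setting, for $s\ge0$,
\[
f(s)=\Theta\Bigl(k\bigl[\sinh s+\theta(s)(\cosh s-1)\bigr]\bigl[1-\epsilon\tanh^2s\,\tanh^2(s-h)\tanh^2(s+h)\bigr]\Bigr).
\]
The first bracket is at most $e^s-1$, with equality for $s\ge\epsilon$. For small $\epsilon$, the argument of $\Theta$ has derivative at least $ke^s/4$. It is below $1/3$ on $[0,h+1/10]$, where $\Theta$ acts as the identity, and it exceeds one on $[h+2,\infty)$. Thus $f$ is nondecreasing, $f(h)=k(u-1)$, $f=1/2$ on $[h+2,\infty)$, and $f'\ge\omega/16$ on $[0,h+1/10]$.

The function $f$ falls below $\psi_0$ for three reasons. The first bracket loses at most $k\epsilon^2$, and only on $[0,\epsilon]$. The second loses at most $\epsilon ke^s\tanh^2(s-h)$, and only on $[0,h+2]$. The smoothing by $\Theta$ loses at most $\epsilon$, and only on $[h+1/10,h+2]$. Each loss is at most $C\epsilon\Omega_1$, with $C$ independent of $\epsilon$. Fix $\epsilon$ so that
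\begin{equation}\label{eq:target1}
f\ge\psi_0-\Omega_1/1000\qquad\text{on }[0,\infty).
\end{equation}
With $\epsilon$ fixed, $|f^{(n)}|\le C\omega$ for $n=1,2,3$, and
\begin{equation}\label{eq:target2}
k(e^s-1)-f\ge\Omega/C\quad(s\ge0),\qquad f-k(1-e^{-s})\ge\Omega/C\quad(0\le s\le\tfrac1{10}).
\end{equation}
The first difference is at least $k(\cosh s-1)$ on $[0,\epsilon/2]$, and the second bracket supplies the margin for larger $s$. The second difference is at least $k(\cosh s-1-\epsilon s^2\sinh s)\ge ks^2/4$.

By \eqref{eq:target1}, \eqref{eq:target2}, and Lemma~\ref{lem:verify}, it suffices to find, for large $N$, a schedule with
\begin{equation}\label{eq:goal}
|\psi-f|\le CN^{-1/2}\Omega\qquad\text{on }[0,\infty).
\end{equation}

\paragraph{Step 2: Binomial smoothing.} Let $p=p(s)=1/(1+e^{-rs})$, let $W\sim\operatorname{Binomial}(J,p)$, and put $S=r^{-1}\log(W/(J-W))\in[-\infty,\infty]$. Consider any odd smooth $F$ that is constant on $[h+2,\infty]$ and has $|F^{(n)}|\le C\omega$ for $n=1,2,3$. Define $\cB F(s)=\E F(S)$. We claim that, for large $N$,
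\begin{equation}\label{eq:approx}
|(\cB F-F)^{(n)}(s)|\le CN^{-1/2}\omega(s)
\end{equation}
for all $s$ if $n=0$, and for $|s|\le h+3$ if $n=1,2$.

On $|s|\le h+4$ we have $Jr^2p(1-p)\ge N/C$. Let $|s_1|\le h+3$ and $s\ge s_1+1$. Bounding the likelihood ratio between the parameters $s$ and $s_1$ on the event $\{W\le Jp(s_1)\}$ gives
\[
{\Pr}_s(S\le s_1)\le\exp\Bigl(-rJ\int_{s_1}^s[p(z)-p(s_1)]\,dz\Bigr)\le e^{-N(s-s_1)/C}.
\]
The mirror-image bound holds for the upper tail. Taking $s_1=h+2$ and using oddness proves \eqref{eq:approx} for $|s|\ge h+3$. Now let $|s|\le h+3$, and let $\bar S$ be $S$ truncated to $[-h-3,h+3]$. The tail bounds give $\E e^{2|\bar S-s|}\le C$.

Put $Y=(W-Jp)/(rJp(1-p))$. Its variance is $\tau^2=1/(Jr^2p(1-p))\le C/N$, and binomial moments satisfy
\[
\E Y^3=r(1-2p)\tau^4,\qquad\E Y^4=3\tau^4+O(\tau^6),\qquad\E|Y|^n\le C\tau^n\quad(n\le10).
\]
We have $S=s+r^{-1}[\log(1+r(1-p)Y)-\log(1-rpY)]$. With $F$ and its derivatives evaluated at $s$,
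\[
F(S)=F+F'Y+\tfrac12\bigl[F''+r(2p-1)F'\bigr]Y^2+Q,\qquad|Q|\le C\omega(s)|Y|^3e^{|\bar S-s|}.
\]
For $|Y|\le1/2$, this is Taylor's theorem. For $|Y|>1/2$, it follows from $F(S)=F(\bar S)$ and the fact that $\log\omega$ is $1$-Lipschitz. By Cauchy--Schwarz, $\E|QY^n|\le C\omega(s)\tau^{3+n}$ for $n=0,1,2$. Differentiating the binomial probabilities gives
\[
(\cB F)'=\tau^{-2}\E[F(S)Y],\qquad(\cB F)''=\tau^{-4}\E[F(S)(Y^2-\tau^2)].
\]
Insert the expansion into $\cB F$ and these two formulas. In the second derivative, the terms $r(1-2p)F'$ and $r(2p-1)F'$ cancel. All remaining errors are $O(\tau\omega(s))$, which proves \eqref{eq:approx}.

\paragraph{Step 3: Exact contacts.} Fix a smooth even function $b$, supported in $(-1/10,1/10)$ and equal to one near zero. Let $f_1,f_2,f_3$ be the odd functions given on $s\ge0$ by $ks\,b(s)$, $b(s-h)$, and $(s-h)b(s-h)$. Step~2 applies to each. The linear map $F\mapsto(F'(0)/k,F(h),F'(h))$ sends them to the standard basis. By \eqref{eq:approx}, it sends $\cB f_1,\cB f_2,\cB f_3$ to within $O(N^{-1/2})$ of that basis, and it sends $\cB f-f$ to within $O(N^{-1/2})$ of zero.

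For large $N$, there are therefore coefficients $\beta_m=O(N^{-1/2})$ such that, with $\tilde f=f+\sum_m\beta_mf_m$, the map sends $\cB\tilde f-f$ to zero. This odd function then vanishes, together with its derivative, at $0$ and $h$. Taylor's theorem and \eqref{eq:approx} give $|\cB\tilde f-f|\le CN^{-1/2}\Omega$ on $[0,\infty)$. Because $f'\ge\omega/16$ on the supports of the corrections, $\tilde f$ is nondecreasing for large $N$, with limits $\pm1/2$. Hence
\[
q_n=\tfrac12+\tilde f\Bigl(\frac1r\log\frac n{J-n}\Bigr),\qquad n=0,\dots,J,
\]
is a symmetric schedule with $\psi=\cB\tilde f$. It satisfies \eqref{eq:goal}, which proves attainment.

\paragraph{Step 4: The necessary count.} Suppose a symmetric count-dependent schedule attains $E^*(c)$. Mean total efforts are then $\chi/c$ and $\chi$, so $A$ has a best response with total $x\ge\chi/c$. Against total effort $y$, the derivative of her expected prize in $\log x$ is
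\[
r\operatorname{Cov}(W,q_W)\le\tfrac r2\sqrt{\operatorname{Var}W}\le\tfrac r2\sqrt J\,(y/x)^{r/2}.
\]
Her first-order condition and Jensen's inequality give $\chi\le cx\le\frac r2\sqrt J(\chi/x)^{r/2}\le\frac12\sqrt{Jr^2c^r}$. Since $\chi>1/4$, we must have $Jr^2c^r>1/4$.
\end{proof}

\subsection{Necessity of Randomization}

\begin{proof}[Proof of Theorem~\ref{thm:design}(iii)]
A pure equilibrium that attains $E^*(c)$ has total efforts $(\chi/c,\chi)$. Equality in the proof of part (i) makes imitation optimal for $A$. Hence $\varphi(t)-kt$ is maximized at both $1$ and $1/c$. With $s=\log(1/c)>0$, this gives $\psi'(0)=k$ and $\psi(s)=k(e^s-1)$. The function $\psi$ is odd, and $|\psi'''|\le C_J$ uniformly over schedules. Thus $ks^2/2\le\psi(s)-ks\le C_Js^3/6$. As $c\uparrow1$, we have $k\to1/2$ and $s\to0$, so this inequality eventually fails.
\end{proof}

\section*{References}
\begingroup
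\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alcalde, J., and M. Dahm (2010). Rent seeking and rent dissipation: A neutrality result. \emph{Journal of Public Economics} 94, 1--7.

Baye, M.~R., D. Kovenock, and C.~G. de Vries (1994). The solution to the Tullock rent-seeking game when $R>2$. \emph{Public Choice} 81, 363--380.

Brams, S.~J., and M.~D. Davis (1974). The 3/2's rule in presidential campaigning. \emph{American Political Science Review} 68, 113--134.

Duffy, J., and A. Matros (2015). Stochastic asymmetric Blotto games: Some new results. \emph{Economics Letters} 134, 4--8.

Ewerhart, C. (2017). Contests with small noise and the robustness of the all-pay auction. \emph{Games and Economic Behavior} 105, 195--211.

Fan, S., Z. Kuang, and J. Lu (2026). Generalized multidimensional contests with asymmetric players: Equilibrium and optimal prize design. arXiv:2602.21564.

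Klumpp, T., and K.~A. Konrad (2018). Sequential majoritarian Blotto games. Working paper.

Klumpp, T., and M.~K. Polborn (2006). Primaries and the New Hampshire effect. \emph{Journal of Public Economics} 90, 1073--1114.

Kuang, Z., and J. Lu (2026). Equilibrium architecture in multi-battle contests with count-dependent prizes. arXiv:2609.02031.

Kuang, Z., J. Lu, and Y. Zhu (2026). Strategic prize allocation in team contests with pairwise battles: Equilibrium and optimal design. arXiv:2605.25349.

Lake, M. (1979). A new campaign resource allocation model. In S.~J. Brams, A. Schotter, and G. Schw\"odiauer (eds.), \emph{Applied Game Theory}. Physica-Verlag.

Snyder, J.~M. (1989). Election goals and the allocation of campaign resources. \emph{Econometrica} 57, 637--660.

Szentes, B., and R.~W. Rosenthal (2003). Beyond chopsticks: Symmetric equilibria in majority auction games. \emph{Games and Economic Behavior} 45, 278--295.

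Thomas, M.~W. (n.d.). Optimal fair contests. Online note, \texttt{mattwthomas.com/blog/optimal-fair-contests}.

\endgroup
\end{document}
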